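\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[textwidth=6.5in,textheight=9in,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\bbZ{{\mathbb Z}}
\def\calM{{\mathcal M}}
\def\calR{{\mathcal R}}
\def\calU{{\mathcal U}}
\def\frakg{{\mathfrak g}}
\def\arXiv#1{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\begin{document}

\title{A Perturbed Slice-Ribbon Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One reason for studying the perturbed Alexander invariant $\rho_1$ and its
relatives has been the hope that on ribbon knots they obey a Fox-Milnor
condition which some slice knot violates. We show that no homotopy-ribbon knot
can violate such a condition, and this covers the standard candidate
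counterexamples to the slice-ribbon conjecture. For every homotopy-ribbon knot
and every $k$ we construct a ribbon knot with the same Blanchfield form and the
same perturbed Alexander invariants through order $k$, for all simple Lie
algebras at once. The slice disc need only be locally flat, and need only be
ribbon at the level of Alexander modules. The underlying fact is geometric: a
homotopy-ribbon knot becomes ribbon after surgery on claspers of arbitrarily high
degree whose leaves are null-homotopic.
\end{abstract}

\maketitle
\tableofcontents

\section{The Theorem} \label{sec:Theorem}

Our result takes little preparation to state, so it comes first. In
Section~\ref{sec:Reach} we read off what it says about the invariant $\rho_1$ of
Bar-Natan and van der Veen~\cite{BV1} and about its relatives of higher order and
higher rank. Section~\ref{sec:Proof} contains the proof.
Section~\ref{sec:Background} discusses earlier work and the case that we cannot
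settle.

Throughout, $K$ is a knot in $S^3$, $X$ is its exterior, and $\pi=\pi_1X$. A knot
is {\em ribbon} if, for some $p$, it can be cut by $p$ bands into an unlink with
$p+1$ components. Suppose that $K$ bounds a locally flat disc in $B^4$, with
exterior $W$. We say that $K$ is
\begin{itemize}
\item {\em homotopy-ribbon} if the disc can be chosen with $\pi\to\pi_1W$ onto;
\item {\em homology-ribbon} if the disc can be chosen with the map of Alexander
modules $H_1(X;\bbZ[t^{\pm1}])\to H_1(W;\bbZ[t^{\pm1}])$ onto.
\end{itemize}
Ribbon knots are homotopy-ribbon, and homotopy-ribbon knots are homology-ribbon.
The slice-ribbon conjecture asserts that a knot which bounds a smooth disc is
ribbon.

A {\em tree} is a tree clasper in the sense of Goussarov and
Habiro~\cite{Ha,GGP}: an embedded framed uni-trivalent tree with a framed loop,
called a {\em leaf}, at each of its ends. Its {\em degree} is its number of
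trivalent nodes, which we require to be at least $1$. A {\em forest} is a finite
disjoint union of trees. Surgery on a forest $G\subset X$ yields a manifold $X_G$
with the same boundary as $X$, and hence a knot $K_G$ in a homology sphere. A
forest is {\em null} if its leaves are null-homologous in $X$, and it is {\em
flat} if its leaves are null-homotopic in $X$.

\begin{theorem}[``Perturbed Slice-Ribbon'', proof in Section~\ref{sec:Proof}]
\label{thm:Main}
Let $n\geq1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $K$ is homotopy-ribbon, there is a flat forest $E\subset X$, all of
whose trees have degree at least $n$, such that $K_E$ is a ribbon knot in $S^3$.
\item If $K$ is homology-ribbon, the same holds with a null forest $E$.
\end{enumerate}
\end{theorem}

The hypothesis is topological, while $K_E$ is ribbon in the ordinary smooth
sense. So the theorem also applies to many knots that bound no smooth disc.

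\section{Consequences and Reach} \label{sec:Reach}

\subsection{The Perturbed Alexander Invariants}
Let $Q_j$, the {\em $j$th line}, be the part of the logarithm of the Kontsevich
integral that consists of diagrams with $j+1$ loops. The line $Q_0$ is equivalent
to the Alexander polynomial $\Delta$. For a simple Lie algebra $\frakg$, let
$\rho_j^\frakg$ be the term of order $j$ in the large-colour expansion of the
coloured $\frakg$-invariant. It is obtained from $Q_0,\ldots,Q_j$ by applying the
weight system of $\frakg$~\cite{Ro,Kr}. Up to normalization, $\rho_1$ is the case
$\frakg=sl_2$, $j=1$; see~\cite{BV2,Bo}. The invariant $\theta$ of~\cite{BV3} is
conjectured there to be equivalent to $Q_1$.

\begin{corollary}[``No Obstruction''] \label{cor:Lines}
For every homology-ribbon knot $K$ and every $k$ there is a ribbon knot with the
same Blanchfield form as $K$ and the same lines $Q_0,\ldots,Q_k$. In particular
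it has the same $\Delta$, the same $\rho_1$, and the same $\rho_j^\frakg$ for all
$j\leq k$ and all $\frakg$.
\end{corollary}

\noindent{\em Proof.} Garoufalidis and Rozansky~\cite[Lemma~1.3 and
Corollary~1.5]{GR} prove that null surgery preserves the Blanchfield form, and
that the alternating sum of $Q_j$ over the subfamilies of any $2j+1$ or more
disjoint null trees of degree $1$ is zero. Surgery on a null tree of degree $d$
is surgery on $d$ null trees of degree $1$, and any proper subfamily of these
does nothing. Hence it preserves $Q_j$ when $d>2j$. Apply
Theorem~\ref{thm:Main}(b) with $n=2k+1$. \qed

\medskip
Thus ribbon knots and homology-ribbon knots give exactly the same set of values
of $(\Delta,\rho_1)$, or of any finite number of lines. The form of a proposed
ribbon condition makes no difference. It may be a factorization, a congruence or
an inequality, and it will still hold for every homology-ribbon knot.

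\subsection{Other Covers}
Part (a) controls all covers of $X$ at once, and not only the infinite cyclic
one.

\begin{corollary} \label{cor:Covers}
For every homotopy-ribbon knot $K$ and every $n$ there are a ribbon knot $R$ and
a map from the exterior of $R$ to $X$, equal to the identity on the boundary,
with the following properties. It induces isomorphisms on homology for every
system of local coefficients on $X$. Every finite branched cover of $K$ differs
from the induced branched cover of $R$ by surgery on trees of degree at least
$n$, and so the two have the same finite type invariants of degree less than $n$.
\end{corollary}

\noindent{\em Proof.} Take $R=K_E$ as in Theorem~\ref{thm:Main}(a). A flat forest
lifts to every cover of $X$, and surgery on all its lifts produces a cover of
$X_E$. This gives the last assertion. The universal cover of $X$ is contractible
and surgery on trees preserves homology, so the resulting $\pi$-cover of $X_E$ is
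acyclic. Its classifying map $X_E\to X$ can be taken to be the identity on the
boundary, and it is a chain homotopy equivalence over $\bbZ[\pi]$. \qed

\subsection{Three Families of Examples}
All of the following knots are homotopy-ribbon.
\begin{itemize}
\item The 48-crossing knot of Gompf, Scharlemann and Thompson~\cite{GST}, which
is the showcase example of~\cite{BV1}. It is a band sum of the two components of
a link whose $0$-surgery is $\#^2(S^1\times S^2)$. Filling that manifold with a
$1$-handlebody gives slice discs for the link onto whose group the link group
surjects, and adding a band keeps this property. Whether or not this knot is
ribbon, no finite number of lines can show that it is not.
\item Every knot that has the same $0$-surgery as a ribbon knot. Attach a
$2$-handle along its meridian to the exterior of the ribbon disc. The result is
contractible, and so is homeomorphic to $B^4$~\cite{FQ}. This family contains the
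knots used in~\cite{MP} to look for exotic $4$-spheres.
\item Every knot with $\Delta=1$, since it bounds a locally flat disc with
$\pi_1W=\bbZ$~\cite[Theorem~11.7B]{FQ}. So among knots with $\Delta=1$, being
ribbon places no restriction at all on $\rho_1$, or on any finite number of
lines. An example is the Conway knot, which is not smoothly slice~\cite{Pi}.
\end{itemize}

\section{Proof of Theorem~\ref{thm:Main}, the Perturbed Slice-Ribbon Theorem}
\label{sec:Proof}

The proof has two halves. In Section~\ref{ssec:Disc} we use the disc to find {\em
some} ribbon knot that differs from $K$ by a flat forest, with no control on
degrees (in case (b) there is also a null forest of high degree). In
Section~\ref{ssec:Raising} we show how to raise the degree of the flat forest
while keeping the knot ribbon. The tools that both halves use come first.

\subsection{Standard Tools} \label{ssec:Tools}
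Two $3$-manifolds with the same boundary are {\em $Y_d$-equivalent} if they are
related, relative to the boundary, by surgery on trees of degree at least $d$. We
use five standard facts; see \cite[Sections~2--4]{Ha}, \cite{GGP}
and~\cite[Appendix~E]{Oh}. In the first four, $T$ is a tree of degree $d$.

\begin{enumerate}[label=(C\arabic*)]
\item \label{C:inverse} If $V$ is a regular neighbourhood of $T$, then $V$ is
obtained from $V_T$ by surgery on trees of degree $d$.

\item \label{C:cross} Change a crossing between $T$ and a different tree $T'$, of
degree $d'$. Let $V$ be a regular neighbourhood of $T$, $T'$, and the arc along
which the change is made. Then $V_{T\cup T'}$ changes by a
$Y_{d+d'}$-equivalence.

\item \label{C:cut} Suppose that a leaf of $T$ is the band sum of two framed
knots. Let $T'$ and $T''$ be disjoint copies of $T$ in which this leaf is
replaced by the first and by the second summand. Let $V$ be a regular
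neighbourhood of $T$ and the band. Then $V_T$ is $Y_{d+1}$-equivalent to
$V_{T'\cup T''}$.

\item \label{C:two} Let $\ell$ be a leaf of $T$. Surgery on $T$ is surgery on a
two-component link $\ell\cup c$, where $c$ is the band sum of a meridian of
$\ell$ with a curve near $T\setminus\ell$ that represents the iterated commutator
of the other leaves. (Work towards $\ell$. At each node, slide one of the three
Borromean components over the curves that clasp the other two, and cancel.) If
$\ell$ is a $0$-framed meridian of a knot, it follows that the surgery preserves
the ambient manifold and band-sums the knot with that commutator.

\item \label{C:delta} A {\em clasp} is a crossing change made by pushing a thin
finger along an arc and hooking it onto a strand. Homotopic links differ by a
family of disjoint clasps. Passing a third strand through the finger of a clasp
is a {\em delta move}. A delta move is surgery on a tree of degree $1$ whose
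leaves are meridians of the three strands, and it preserves linking numbers and
framings. Equivalently, it band-sums one of the strands with a $0$-framed circle
that forms the Borromean tangle with the other two.

If the components of a link are based and null-homotopic, the arc of a clasp
defines an element of the fundamental group, called its {\em label}. Up to delta
moves a clasp depends only on the components it joins, its sign and its label,
and two clasps that differ only in sign cancel. A clasp of a component with
itself, with trivial label, can be removed by delta moves and isotopy.
\end{enumerate}

We need to keep track of flatness after surgery. A {\em marked manifold} is a
$3$-manifold with boundary $\partial X$, together with a regular $\pi$-cover. We
mark $X$ by its universal cover. A tree in a marked manifold is {\em flat} if it
lifts to the cover, and surgery on all of its lifts then marks the surgered
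manifold. Let $\approx_d$ be the equivalence relation on marked manifolds
generated by surgery on flat trees of degree at least $d$.

By~\ref{C:inverse} every such surgery can be undone by others of the same kind.
Also, a tree can always be isotoped off the cores of earlier surgeries. Hence, if
$H\subset X$ is a flat forest, then
\begin{equation} \label{eq:OneForest}
  \parbox{0.8\linewidth}{$X_H\approx_d X'$ if and only if $X'\cong X_{H\cup E}$
  for some flat forest $E\subset X\setminus H$ whose trees have degree at least
  $d$.}
\end{equation}
If the trees in \ref{C:cross} and \ref{C:cut} are flat, including $T'$ and $T''$,
then the handlebody $V$ lifts to the cover, and so every tree inside $V$ is flat.
These two facts therefore hold for the relation $\approx$. In particular,
by~\ref{C:cross}:
\begin{equation} \label{eq:Move}
  \parbox{0.8\linewidth}{moving one tree of degree $d$ in a flat forest by an
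  isotopy of $X$, without regard to the other trees, does not change the result
  of the surgery up to $\approx_{d+1}$.}
\end{equation}

A hat will denote the result of gluing back the neighbourhood of $K$. Thus
$\hat X=S^3$, and $\hat X_G$ is the homology sphere that contains $K_G$. We
recognize ribbon knots using the following lemma.

\begin{lemma}[``Fission''] \label{lem:Fission}
Let $J$ be a knot in a closed $3$-manifold $M$, and suppose that $p$ bands cut
$J$ into an unlink with $p+1$ components. Let $c\subset M\setminus J$ be a framed
link with $M_c=S^3$, such that every family of small meridians of $c$ is an
unlink in $M_c$. Then $J$ is a ribbon knot in $M_c$.
\end{lemma}

\noindent{\em Proof.} Make the bands thin, so that they miss $c$. The unlink
bounds disjoint discs in $M$, which $c$ punctures finitely many times. The
boundary of a disc with $q\geq1$ punctures is cut by $q-1$ further bands into $q$
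meridians of $c$, and an unpunctured disc contributes a split unknot. The new
bands can be moved off the old ones. Each band adds one component, and the link
at the end is an unlink in $M_c$. \qed

\subsection{Raising the Degree} \label{ssec:Raising}
Call a flat tree $T\subset X$ a {\em ribbon tree} if there is a ball
$\beta\subset S^3$ that meets $K$ in one unknotted arc, and a $0$-framed leaf
$\ell$ of $T$ that bounds two discs in $\beta$:
\begin{itemize}
\item a disc $D_1$ that misses $K$, though it may meet $T$;
\item a disc $D_2$ whose interior misses $T$, though it may meet $K$.
\end{itemize}

\begin{lemma} \label{lem:RibbonTree}
Let $T$ be a ribbon tree, and let $H\subset X$ be any forest that misses $T$ and
$\beta$. Then $\hat X_{H\cup T}\cong\hat X_H$. If $K_H$ is a ribbon knot in
$S^3$, then so is $K_{H\cup T}$.
\end{lemma}

\noindent{\em Proof.} Replace $T$ by the link $\ell\cup c$ of~\ref{C:two}. The
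disc $D_2$ meets $c$ exactly once. So in $\hat X_H$ the curve $\ell$ is a
$0$-framed meridian of $c$, and the two cancel.

Now let $\hat X_H=S^3$, and let $M=S^1\times S^2$ be the result of surgery on
$\ell$ alone. The disc $D_1$ shows that $\ell$ is split from $K_H$. So the bands
that cut $K_H$ into an unlink can be chosen to do the same in $M$. The disc $D_2$
closes up to a sphere in $M$ that meets $c$ once. Meridians of $c$ bound disjoint
discs in parallel copies of this sphere, away from $c$, so they form an unlink in
$M_c$. Lemma~\ref{lem:Fission} applies. \qed

\medskip
To leading order, every flat tree is made of ribbon trees and of a part that does
not see the knot:

\begin{lemma} \label{lem:Decompose}
Let $H\cup T\subset X$ be a flat forest, where $T$ is a tree of degree $d$. Then
\[ X_{H\cup T}\approx_{d+1}X_{H\cup T_0\cup T_1\cup\dots\cup T_p}, \]
where $T_0$ lies in a ball in $X$, the trees $T_1,\ldots,T_p$ are ribbon trees,
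and all have degree $d$.
\end{lemma}

\noindent{\em Proof.} By~\eqref{eq:Move} we may ignore $H$ when we move trees.
Shrink the edges of $T$ into a small ball, so that $T$ looks like a bouquet of
its leaves. The leaves are null-homotopic. So $T$ is obtained from a tree $T_*$,
contained in a ball $\beta_0\subset X$, by clasps between leaves along arcs in
$X$.

An isotopy of $S^3$ that fixes $T_*$ pushes all these arcs into $\beta_0$, and
carries $T$ to a tree $T_0\subset\beta_0$. During this isotopy only fingers cross
$K$. Every intermediate tree is flat, because it too is obtained from $T_*$ by
clasps. Reading the isotopy backwards, we pass from $T_0$ to $T$ by isotopies in
$X$ and by finitely many delta moves, each involving a strand of $K$ and strands
of two leaves $\ell_1,\ell_2$ (possibly $\ell_1=\ell_2$).

Consider one such move, and let $\beta$ be its ball. By~\ref{C:delta} the move
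band-sums $\ell_1$ with a $0$-framed circle $\ell\subset\beta$ that forms the
Borromean tangle with the strands of $K$ and of $\ell_2$. Thus $\ell$ bounds a
disc $D_1\subset\beta$ that misses $K$, and a disc $D_2\subset\beta$ whose
interior misses the strand of $\ell_2$ and the band. The first disc shows that
$\ell$ is null-homotopic in $X$. So~\ref{C:cut} applies: up to $\approx_{d+1}$,
the tree after the move may be replaced by the tree before the move, together
with a copy of it in which $\ell_1$ is replaced by $\ell$. That copy meets $\beta$
only in $\ell$, in the end of the edge that follows the band to $\ell$, and in
the strand of $\ell_2$ (which is absent if $\ell_1=\ell_2$). So it is a ribbon
tree. Induction on the number of moves completes the proof. \qed

\begin{proposition}[``Raising''] \label{prop:Raising}
Let $G\subset X$ be a flat forest such that $\hat X_G$ is $Y_n$-equivalent to
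$S^3$, and let $C\subset X\setminus G$ be any forest. Then there are disjoint
ribbon trees $T_1,\ldots,T_p$ in $X\setminus(G\cup C)$, with the ball of each
$T_a$ missing $G\cup C\cup T_1\cup\dots\cup T_{a-1}$, such that
\[ X_{G\cup T_1\cup\dots\cup T_p}\approx_n X. \]
\end{proposition}

\noindent{\em Proof.} No surgery is performed on $C$ here; it is only to be
avoided. We have $X_G\approx_1X$. Suppose that $d<n$, and that we have found
ribbon trees as in the statement whose union $H$ with $G$ satisfies
$X_H\approx_dX$. By~\eqref{eq:OneForest}, $X\cong X_{H\cup E}$ for a flat forest
$E$ with trees of degree at least $d$. Discard the trees of $E$ of degree greater
than $d$, and apply Lemma~\ref{lem:Decompose} to the others. We get
\[ X\approx_{d+1}X_{H\cup S\cup B}, \]
where $S$ consists of ribbon trees of degree $d$, and $B$ consists of trees of
degree $d$ each of which lies in a ball in $X$.

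Use~\eqref{eq:Move} to move the trees of $S$ one at a time. Shrink the ball of
each towards a point of $K$, so that it misses $H$, $C$, and the trees already
moved. Then move all the trees of $B$ into one ball in $X$ that misses
$H\cup S$. Now
\[ X\approx_{d+1}X_{H\cup S}\,\#\,\Sigma, \]
where $\Sigma$ is the homology sphere obtained by surgery on $B$.

Glue back the neighbourhood of $K$. By Lemma~\ref{lem:RibbonTree} we have
$\hat X_{H\cup S}\cong\hat X_G$, and this is $Y_{d+1}$-equivalent to $S^3$ because
$d+1\leq n$. Therefore $\Sigma$ is $Y_{d+1}$-equivalent to $S^3$. The trees that
realize this equivalence lie in the summand $\Sigma$, over which the cover is
trivial, so they are flat. Hence $X\approx_{d+1}X_{H\cup S}$, which completes the
induction. \qed

\subsection{From a Disc to a Ribbon Knot} \label{ssec:Disc}

\begin{proposition}[``Descent''] \label{prop:Descent}
Let $K$ be homology-ribbon, and let $n\geq1$. There are disjoint forests
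$G,C\subset X$ such that $K_{G\cup C}$ is a ribbon knot in $S^3$, the forest $G$
is flat, and the forest $C$ is null with trees of degree at least $n$. If $K$ is
homotopy-ribbon, then $C$ can be taken to be empty.
\end{proposition}

\noindent{\em Proof.} Let $W$ be the exterior of a disc as in the definition, and
write $\bar\pi=\pi_1W$. We call the homotopy-ribbon case (a) and the general case
(b). The plan is to describe a ribbon knot by surgery on a link in $X$, and then
to slide handles, keeping the knot ribbon, until the link is algebraically
trivial.

\medskip\noindent{\em Step 1: Smoothing.}
The Kirby-Siebenmann invariant of $W$ vanishes, since adding a $2$-handle to $W$
gives $B^4$. By the sum-stable smoothing theorem~\cite[Section~8.6]{FQ}, the
manifold $W'=W\,\#\,b(S^2\times S^2)$ is smoothable for some $b$. Put the
$2$-handle back. We get a smooth manifold $V$, homeomorphic to
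$B^4\,\#\,b(S^2\times S^2)$, in which $K$ bounds a smooth disc with exterior
$W'$. Homotopy equivalent closed simply connected smooth $4$-manifolds become
diffeomorphic after adding copies of $S^2\times S^2$~\cite{Wa}. So after
increasing $b$ we may assume that $V$ is diffeomorphic to
$B^4\,\#\,b(S^2\times S^2)$.

We have $\pi_1W'=\bar\pi$. Every class in $H_2(V)$ is represented by a sphere in
one simply connected part of $W'$, namely the punctured summand
$\#\,b(S^2\times S^2)$.

\medskip\noindent{\em Step 2: Handles.}
Build $V$ inwards from its boundary, by attaching $2$-handles along a split union
$h$ of $b$ Hopf links with framing $0$, and then a $4$-handle. Put the disc in
Morse position and reorder its critical points in the usual way. Going inwards
from $K$, we may assume that we see
\begin{itemize}
\item $m$ births, and $m$ saddles, the $j$th of which joins the $j$th new circle
to $K$;
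\item the surgery on $h$;
\item $l$ more saddles, and $l+1$ deaths.
\end{itemize}
A critical point of index $i$ gives a handle of index $i+1$ of the
exterior~\cite[Section~6.2]{GS}. Let $W^1$ be $X\times I$ with the $m$
one-handles attached. Its upper boundary is $N=X\,\#\,m(S^1\times S^2)$. Let
$W^2$ be $W^1$ with the $2$-handles attached, along a framed link
$L=s\cup h\cup r$ in $N$. Here $s$ comes from the first $m$ saddles and $r$ from
the other $l$. The remaining handles have index at least $3$. Hats again mean
that the neighbourhood of $K$, times $I$ where needed, is glued back.

Write $\Pi=\pi_1N=\pi*F$, where $F=\pi_1\hat N$ is free on the meridians
$x_1,\ldots,x_m$ of the new circles, and put
\[ \calR=\ker(\Pi\to\bar\pi),\qquad \calU=\ker(\Pi\to F). \]
The attaching circle of a saddle bounds a disc that runs along the band, meets
the cross-section in two points, and gives the framing. It follows that $s_j$,
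suitably based, maps to $x_j$ in $F$, that $\hat N_s=S^3$, and that $h$ is a
split union of $0$-framed Hopf links in $\hat N_s$. Moreover:
\begin{enumerate}[label=(P\arabic*)]
\item \label{P:unlink} $\hat N_{s\cup h}=S^3$, and $r$ is a $0$-framed unlink in
it.
\item \label{P:unknot} $K$ is unknotted in $\hat N_L$.
\item \label{P:onto} $\pi_2(W^2)\to H_2(\hat W^2)$ is onto.
\end{enumerate}
For \ref{P:onto}, note that $V$ is obtained from $\hat W^2$ by adding
$3$-handles, attached along spheres in $N_L$, and a $4$-handle. So every class in
$H_2(\hat W^2)$ is a sum of spheres in the boundary of $W^2$ and a sphere from
the simply connected part of Step~1, homotoped into $W^2$.

Properties \ref{P:unlink} and \ref{P:unknot} imply that $K$ is a ribbon knot in
$\hat N_{s\cup h}$. Indeed, apply Lemma~\ref{lem:Fission} with $M=\hat N_L$ and
with $c$ the link dual to $r$. The meridians of $c$ are $0$-framed parallels of
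the unlink $r$.

\medskip\noindent{\em Step 3: Invisible handles.}
Let $\calM=\pi_2(W^2,W^1)$ and $\hat\calM=\pi_2(\hat W^2,\hat W^1)$. By
Whitehead's theorem~\cite{Wh} these are free crossed modules, over $\Pi$ and over
$F$, on the based cores of the $2$-handles. We name a core after its attaching
circle. Since $\pi_2W^1=\pi_2\hat W^1=0$ and $\hat W^2$ is simply connected,
\[ \partial\calM=\calR,\qquad \ker(\partial|_\calM)=\pi_2(W^2),\qquad
  \ker(\partial|_{\hat\calM})=H_2(\hat W^2). \]

\smallskip\noindent{\em Claim.} Let $\xi\in\ker(\calM\to\hat\calM)$. Add a split
$0$-framed unknot to $L$, and slide it over the components of $L$. It can be
turned into a curve $e$ with the following two properties. The core of $e$
represents $\xi$, modulo the sphere of the added unknot; in particular $e$ is
homotopic to $\partial\xi$. In $\hat N$, the curve $e$ is still $0$-framed and
bounds a disc that misses $L$. Furthermore, every $z\in\calR\cap\calU$ equals
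$\partial\xi$ for some such $\xi$.

\smallskip
To prove this, note that $\calU$ is normally generated by a meridian $\mu$ of
$K$. By the universal property of free crossed modules, $\hat\calM$ is the
quotient of $\calM$ by the relations which say that $\calU$ acts trivially
(compare~\cite{BH}). So the kernel is generated by the elements
\[ {}^{gu}a\cdot({}^ga)^{-1}, \]
where $a$ is a core, $g\in\Pi$, and $u$ is a conjugate of $\mu$. To multiply $e$
by such an element or its inverse, slide it over $a$ twice, with opposite signs,
along arcs in the classes $gu$ and $g$. Take the two arcs to be parallel except
that one of them has been pushed once through $K$. In $\hat N$ the second slide
undoes the first, so there $e$ changes only by an isotopy in the complement of
$L$.

For the last assertion, choose any $\xi_0$ with $\partial\xi_0=z$. As
$z\in\calU$, the image of $\xi_0$ lies in $H_2(\hat W^2)$. By~\ref{P:onto} we can
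cancel this image by multiplying $\xi_0$ by an element of $\pi_2(W^2)$. This
proves the claim.

We call $e$ an {\em invisible handle}, and from now on we count it as a component
of $r$. Any arc in $N$ can be homotoped off the disc that $e$ bounds in $\hat N$,
by pushing the intersection points across $e$ along paths that avoid $K$. So we
can slide a strand of $s\cup h$ over $e$ along an arc in any homotopy class, in
such a way that the slide is an isotopy in $\hat N$. The following moves therefore
preserve \ref{P:unlink}, \ref{P:unknot} and \ref{P:onto}:
\begin{itemize}
\item adding an invisible handle, and sliding strands of $s\cup h$ over it as just
described;
\item sliding strands of $h$ over $s$.
\end{itemize}
These moves change $W^2$ only by boundary sums with $S^2\times D^2$. They do not
change $\calR$, $\calU$, or the image of $s_j$ in $F$. They are the only moves on
$L$ that we use in Steps 4 and 5.

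\medskip\noindent{\em Step 4: Straightening the homotopy classes.}
We begin with $h$. Slide it over $s$ until its components are null-homotopic in
$\hat N$. Their cores now define classes in $H_2(\hat W^2)$, whose intersection
matrix is the linking matrix $\lambda^0$ of the Hopf links. Lift these classes to
$\sigma_i\in\pi_2(W^2)$ as in the proof of~\ref{P:onto}. Spheres in the boundary
have no intersections, and the other spheres come from a simply connected region.
So the intersection matrix of the $\sigma_i$ over $\bbZ[\bar\pi]$ is again
$\lambda^0$. The element $h_i^{-1}\sigma_i$ lies in $\ker(\calM\to\hat\calM)$.
Slide $h_i$ over the corresponding invisible handle. Now
\begin{equation} \label{eq:h}
  \parbox{0.8\linewidth}{each $h_i$ is null-homotopic in $N$, and the spheres
  defined by the handles $h_i$ have intersection matrix $\lambda^0$ over
  $\bbZ[\bar\pi]$.}
\end{equation}

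We turn to $s$. Let $P$ be the kernel of $\Pi\to\bar\pi\to H_1(W)=\bbZ$. Put
$Q=1$ in case (a), and let $Q=\gamma_{n+1}P$ be the $(n+1)$st term of the lower
central series of $P$ in case (b). In both cases
\[ \Pi=\pi\cdot Q\cdot\calR. \]
In case (a) this is the hypothesis. In case (b) the hypothesis says that
$[\pi,\pi]$ maps onto the abelianization of $P/\calR$, and it then maps onto
every nilpotent quotient of $P/\calR$.

Choose $w_j\in\pi$ with $w_j^{-1}x_j\in Q\calR$. Sliding a foot of the $j$th
$1$-handle around a loop in $X$ replaces the generator $x_j$ by $w_j^{-1}x_j$,
and does not change its image in $F$. So we may assume that $x_j\in Q\calR$, say
$q_j^{-1}x_j\in\calR$ with $q_j\in Q$. We may also assume that $q_j\in\calU$. This
is trivial in case (a). In case (b) the group $\calR\subset P$ maps onto $F$, so
$\gamma_{n+1}\calR$ maps onto $\gamma_{n+1}F$, and we correct $q_j$ by an element
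of $\gamma_{n+1}\calR$.

Now $s_j^{-1}q_j^{-1}x_j\in\calR\cap\calU$. Slide $s_j$ over an invisible handle
in this homotopy class. Then
\begin{equation} \label{eq:s}
  s_j=q_j^{-1}x_j\quad\text{in }\Pi,\qquad\text{with }q_j\in Q.
\end{equation}
From here on we draw $N$ as the $0$-surgery on an unlink $x$, lying in a ball in
$X$, whose meridians are the present generators $x_j$. We draw $L$ in
$X\setminus x$, whose fundamental group is $\Pi$. Since $x_j\in P$, the group $P$
consists of the loops that have linking number zero with $K$.

\medskip\noindent{\em Step 5: Straightening the clasps.}
Let $h^0$ be a split union of $b$ Hopf links, in a ball away from $K$ and from the
discs that span $x$. By~\eqref{eq:h}, $h$ is obtained from $h^0$ by clasps in
$X\setminus x$, with labels in $\Pi$. We can compute the intersection matrix
in~\eqref{eq:h} from these clasps. It is the sum of $\lambda^0$, an integer
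diagonal matrix, and the contributions of the clasps. A clasp from $h_i$ to $h_j$
with sign $\epsilon$ and label $g$ contributes $\epsilon g$ to the entry $(i,j)$
and $\epsilon g^{-1}$ to the entry $(j,i)$.

The total is $\lambda^0$. Set aside the clasps of a component with itself whose
labels lie in $\calR$. The remaining clasps can then be grouped in pairs, where
the two members of a pair join the same components, have opposite signs, and,
when read in suitable directions, have labels that agree modulo $\calR$.

Every element of $\calR$ is the product of an element of $\calR\cap\calU$ and of
conjugates of the $s_j^{\pm1}$, because the $s_j$ map to generators of $F$. So we
can change the label of any one clasp by any element of $\calR$, by sliding its
finger over an invisible handle and over components of $s$. In this way we make
the two labels in each pair equal in $\Pi$, and we make the labels of the clasps
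that were set aside trivial. By~\ref{C:delta},
\begin{equation} \label{eq:delta}
  \text{$h$ is now related to $h^0$ by delta moves in $X\setminus x$.}
\end{equation}
The components of $h$ have framing $0$, since the diagonal of $\lambda^0$ is
zero. The same is therefore true of $h^0$.

\medskip\noindent{\em Step 6: Reading off the forests.}
Let $\Lambda=x\cup s\cup h$. By \ref{P:unlink} and \ref{P:unknot}, $X_\Lambda$ is
the exterior of a ribbon knot in $S^3$. It remains to compare it with $X$.

In case (b), each $q_j$ is a product of $(n+1)$-fold commutators of elements of
$P$. By~\ref{C:two} we can remove these commutators from~\eqref{eq:s} by surgery
on trees of degree $n$. Each of these trees has one leaf that is a meridian of
$s_j$, and its other leaves lie in $P$. The links $x$ and $h$ are not affected.
Call the new link $\Lambda'$. In case (a), put $\Lambda'=\Lambda$. In both cases
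the components $s_j$ of $\Lambda'$ are homotopic in $X\setminus x$ to the
meridians $x_j$. By~\ref{C:inverse}, $X_\Lambda$ is obtained from $X_{\Lambda'}$
by surgery on a null forest $C$ of degree $n$, which is empty in case (a).

Next, use the delta moves of~\eqref{eq:delta} to turn $h$ into $h^0$. This does
not change the homotopy classes of the $s_j$. The link $s$ is then obtained from
small meridians of $x$ by clasps, with fingers that start on $s$ and hook onto
$s$ or onto $h^0$. Push these fingers off the discs that span $x$, by passing them
through $x$. These passes are again delta moves. We arrive at a link $\Lambda''$
in which the disc spanning the $j$th component of $x$ meets the rest of the link
in a single point, on $s_j$. So $x$ cancels $s$, the $0$-framed Hopf links $h^0$
cancel as well, and $X_{\Lambda''}\cong X$ relative to the boundary.

All the links between $\Lambda'$ and $\Lambda''$ have components that are
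null-homotopic in $X$. So the universal cover of $X$ marks all the corresponding
surgered manifolds. Each delta move is a flat surgery for these markings, because
its leaves are meridians of the link. The marking of $X_{\Lambda''}\cong X$ is a
connected regular $\pi$-cover, so it is given by a surjection $\pi\to\pi$. Knot
groups are residually finite~\cite{He}, and hence Hopfian, so this marking is the
universal cover. It follows that $X_{\Lambda'}\cong X_G$ for a flat forest
$G\subset X$. Isotope $C$ off $G$. Then $X_\Lambda\cong X_{G\cup C}$, as required.
\qed

\medskip\noindent{\em Proof of Theorem~\ref{thm:Main}, ``Perturbed
Slice-Ribbon''.} Take $G$ and $C$ from Proposition~\ref{prop:Descent}. Since
$\hat X_{G\cup C}=S^3$, the manifold $\hat X_G$ is $Y_n$-equivalent to $S^3$. Let
$S=T_1\cup\dots\cup T_p$ be the ribbon trees given by
Proposition~\ref{prop:Raising}. Applying Lemma~\ref{lem:RibbonTree} $p$ times, we
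see that $R=K_{G\cup C\cup S}$ is a ribbon knot in $S^3$.

We have $X_{G\cup S}\approx_nX$. So by~\eqref{eq:OneForest},
$X_{G\cup S}\cong X_{E'}$ for a flat forest $E'\subset X$ whose trees have degree
at least $n$. In case (a) the forest $C$ is empty, and $R=K_{E'}$. In case (b)
the forest $C$ is null in $X_{G\cup S}\cong X_{E'}$. Isotope it off $E'$. Then
$E=E'\cup C$ is a null forest in $X$ with trees of degree at least $n$, and
$R=K_E$. \qed

\section{Some Background and Some Lessons} \label{sec:Background}

The idea of testing the slice-ribbon conjecture with invariants that behave well
under tangle operations is Bar-Natan's~\cite{BN}. For the Alexander polynomial
this approach recovers the Fox-Milnor condition~\cite{Vo}. Among the closing
remarks of~\cite{BV1} is the suggestion that $\rho_1$ might obey a similar
condition on ribbon knots. Theorem~\ref{thm:Main} does not say that no such
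condition exists. It says that any such condition holds for all homology-ribbon
knots too.

The closest earlier result known to us is that of Ng~\cite{Ng}: up to any fixed
degree, the Vassiliev invariants of a knot with Arf invariant zero are those of a
ribbon knot. That theorem says nothing about an entire line, which contains
Vassiliev invariants of unbounded degree. Already for $Q_0$ the conclusion fails
under Ng's hypothesis, by the Fox-Milnor condition. So some four-dimensional input
is needed, and ours is Proposition~\ref{prop:Descent}.

Several ideas in the proof have precedents. Habegger and Masbaum~\cite{HM} showed
that the tree part of the Kontsevich integral of a string link consists of
concordance invariants. Garoufalidis and Levine~\cite{GL}, and Conant and
Teichner~\cite{CT}, showed that claspers with loops preserve concordance, and
Lemma~\ref{lem:RibbonTree} is a variant of their observation.
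Lemma~\ref{lem:Decompose} is in the spirit of the analysis of null claspers on the
unknot in~\cite{GR}. The comparison of null-homotopic surgery links by delta
moves, used in Steps 5 and 6, goes back to Matveev~\cite{Ma} and to Murakami and
Nakanishi~\cite{MN}; for equivariant linking numbers compare~\cite{GK}. The maps
of Corollary~\ref{cor:Covers} resemble Kawauchi's imitations~\cite{Ka}.
Homotopy-ribbon knots were introduced by Casson and Gordon~\cite{CG}, and the
homology-ribbon condition appears in the work of Park and Powell~\cite{PP}.

We draw the following lessons.

\begin{enumerate}

\item We have not proved Theorem~\ref{thm:Main} for all slice knots. Surjectivity
is used exactly once, in Step~4, to move the generators $x_j$ into $Q\calR$. Park
and Powell's ribbon obstruction has the same hypothesis, and~\cite{PP} leaves open
whether it can be non-zero on a slice knot.

\item This leaves the perturbed Alexander invariants one way to disprove the
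slice-ribbon conjecture. The counterexample would have to be a slice knot none of
whose slice discs, smooth or locally flat, is surjective on Alexander modules. It
would then also be a slice knot that is not homotopy-ribbon, and no such knot is
known.

\item The disc is needed only in degree one. By Proposition~\ref{prop:Raising} and
Lemma~\ref{lem:RibbonTree}, once a single ribbon knot is obtained from $K$ by a
flat forest, ribbon knots are obtained from $K$ by flat forests of arbitrarily high
degree.

\item The ribbon knot in Corollary~\ref{cor:Lines} depends on $k$. So the corollary
does not address invariants that involve infinitely many lines, such as the Jones
polynomial, nor those that come from Khovanov or Floer homology.

\item Theorem~\ref{thm:Main}(a) applies to any invariant that is unchanged by flat
trees of high degree. We expect each order of Chern-Simons perturbation theory
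around a non-abelian flat connection on $X$ to be of this kind, with the connection
carried over to $X_E$ by the marking. We have not checked this.

\end{enumerate}

\end{document}
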